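# Time-delayed feedback control of lasers at arbitrary latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the noninvasive optical stabilization of continuous-wave emission in a modified Lang-Kobayashi laser with control loop latency $\delta$. For nonzero linewidth enhancement factor, we prove that finitely many delayed differences with complex weights stabilize every unstable lasing state at every latency. The least feedback strength $M_*$ satisfies $\log M_*\asymp e^{\lambda\delta}/\delta$, where $\lambda$ is the growth rate of the instability, and the lower bound holds for all noninvasive linear optical feedback. A Fabry-Perot resonator, like any device with a response symmetric about the lasing frequency, fails beyond a finite latency at every gain.

---

Feedback built from delayed differences of a signal (Pyragas, 1992; Socolar et al., 1994) vanishes on its target and can be generated optically by a Fabry-Perot (FP) resonator. Schikora et al. (2006) used it to suppress the pulsations of a multisection laser. Dahms et al. (2008) and Hövel et al. (2009) computed the domains of control in a modified Lang-Kobayashi model for one set of laser parameters, and found that they shrink as the latency grows (see also Dahms et al., 2010). The same effect is known for generic models (Just et al., 1999; Hövel and Schöll, 2005; Dahms et al., 2007). Additional delays can enlarge the domains (Ahlborn and Parlitz, 2005). These studies concern particular controllers. Here we determine what the best linear optical controller can achieve.

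A passive device is itself stable, so the question is one of strong stabilization (Youla et al., 1974; Abedor and Poolla, 1989). From that field we borrow the use of the logarithm of the characteristic function (Ganesh and Pearson, 1986; Gümüşsoy and Özbay, 2009) and of theorems on omitted values (Blondel, 1994). The scalar theory does not cover the laser: optical feedback acts on the field and its conjugate together, which makes the characteristic function quadratic in the controller. Our lower bound rests on a weighted form of Bode's sensitivity integral (cf. Freudenberg and Looze, 1987). It is doubly exponential, whereas the familiar limits for unrestricted controllers are singly exponential (e.g., Leong and Doyle, 2016).

Section 1 introduces the model and states the results. Section 2 derives the lower bound, Sec. 3 constructs a feedback that attains its order, and Sec. 4 treats resonators.

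## 1. Lasers

We use the Lang-Kobayashi model in the form given by Hövel et al. (2009), following Tronciu et al. (2000). With time in units of twice the photon lifetime,

$$\dot E=(1+i\alpha)nE-E_b(t),\qquad \tfrac T2\,\dot n=I-n-(1+n)k(n)|E|^2. \tag{1}$$

Here $E$ is the field, $n$ the carrier density, $\alpha$ the linewidth enhancement factor, $I>0$ the pump and $T$ the lifetime ratio. The gain function $k$ is smooth, with $k(0)=1$.

A *feedback of latency $\delta$* is

$$E_b(t)=\int_{[\delta,\infty)}E(t-\theta)\,d\mu(\theta),\qquad F(s)=\int e^{-s\theta}d\mu(\theta),\qquad F(0)=0, \tag{2}$$

where $\mu$ is a complex measure with $\int e^{\epsilon\theta}d|\mu|<\infty$ for some $\epsilon>0$. The condition $F(0)=0$ expresses noninvasiveness. The *strength* is $M=\sup_\nu|F(i\nu)|$. By the Phragmén-Lindelöf principle, $|F(s)|\le Me^{-\delta\operatorname{Re}s}$ for $\operatorname{Re}s\ge0$.

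The resonant FP feedback, with gain $K$, phase $\varphi$, round trip time $\tau$ and memory parameter $|R|<1$, is

$$F(s)=Ke^{-i\varphi}e^{-s\delta}\,\frac{1-e^{-s\tau}}{1-Re^{-s\tau}}. \tag{3}$$

We replace its weights $Ke^{-i\varphi}R^m$ by finitely many complex numbers:

$$E_b(t)=\sum_{m=0}^{m_0}\kappa_m\big[E(t-\delta-m\tau)-E(t-\delta-(m+1)\tau)\big]. \tag{4}$$

Then $e^{s\delta}F/M$ is a polynomial in $e^{-s\tau}$ of modulus at most one on the unit circle. Any such response is realized by a lossless lattice of Mach-Zehnder interferometers (Jinguji and Kawachi, 1995), and $M$ is the rate at which the lattice is coupled to the laser.

To linearize about the continuous-wave (cw) state $E=\sqrt I$, $n=0$, put

$$\gamma=-\frac{1+I(1+k'(0))}{T},\qquad \omega^2=\frac{4I}{T},\qquad a=\frac{\omega^2}{2}(1+i\alpha).$$

In the notation of Hövel et al., $\gamma=-\Gamma$ and $\omega=2\Omega_0$. With $E=\sqrt I(1+e)$ and $E_b=\sqrt I e_b$, the linear equations are $\dot e=(1+i\alpha)n-e_b$ and $\dot n=2\gamma n-\omega^2\operatorname{Re}e$. Writing $f^*(s)=\overline{f(\bar s)}$, we obtain the characteristic function

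$$\chi=(s-2\gamma)(s+F)(s+F^*)+\bar a\,(s+F)+a\,(s+F^*). \tag{5}$$

For the feedback (3) this is their characteristic equation, up to the sign convention for $\alpha$. Define

$$q=s(s-2\gamma),\qquad A_0=q+a,\qquad U_0=q+\omega^2=(s-\lambda_1)(s-\lambda_2).$$

Then

$$\chi=sU_0+A_0^*F+A_0F^*+(s-2\gamma)FF^*=:sU. \tag{6}$$

The root $s=0$ is due to the phase symmetry. We say that the feedback *stabilizes* if $U$ has no zero in $\operatorname{Re}s\ge0$. For the feedback (4), the circle of cw states is then the local center manifold of Eq. (1). Nearby solutions therefore converge exponentially to a cw state (Hale and Verduyn Lunel, 1993, Ch. 10).

We assume $\gamma>0$, so that the solitary laser is unstable. Write $\lambda_1=\lambda+i\omega_r$ with $\omega_r\ge0$ and $\lambda\ge\operatorname{Re}\lambda_2>0$. For a focus ($\gamma<\omega$) we have $\lambda=\gamma$ and $\lambda_2=\bar\lambda_1$. For a node ($\gamma\ge\omega$) both roots are real and $\gamma\le\lambda<2\gamma$. Set

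$$L=e^{\lambda\delta}/\delta .$$

The positive constants $c,C,c_j,C_0,\delta_0,\delta_1$ depend only on $\gamma,\omega,\alpha$. The values of $c$ and $C$ may change between lines, and $\delta_0\geq1$ is taken sufficiently large.

**Theorem 1.** *For $\delta\ge\delta_0$, every stabilizing feedback of latency $\delta$ satisfies*

$$M\ge e^{c_1L}\qquad\text{and}\qquad \min_\nu\,(1+|\nu|)\,|U(i\nu)|\le e^{-c_1L}.$$

**Theorem 2.** *Let $\alpha\ne0$. For every $\delta\ge0$, some feedback of the form (4) stabilizes. For $\delta\ge\delta_0$ it can be chosen with $M\le e^{c_2L}$.*

For $\alpha\neq0$, let $M_*(\delta)$ be the infimum of the stabilizing strengths, and $\delta_*(M)$ the supremum of the latencies that strength $M$ can overcome. For large arguments the two theorems give

$$\log M_*(\delta)\asymp\frac{e^{\lambda\delta}}{\delta},\qquad \lambda\,\delta_*(M)=\log\log M+\log\log\log M+O(1). \tag{7}$$

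**Theorem 3.** *(a) No feedback of latency $\delta\ge\delta_1$ that has the form $F=e^{-i\varphi}f$ with $f^*=f$ stabilizes, whatever its strength.*

*(b) Suppose a feedback $F=\kappa e^{-s\delta}f_1\cdots f_N$ stabilizes, where $\kappa\in\mathbb C$ and each $f_j$ is analytic with $\operatorname{Re}f_j>0$ in $\operatorname{Re}s>0$. If $\delta\ge\delta_0$, then $N\ge c_3L$.*

Part (a) covers Eq. (3), every cascade of resonant FPs, and every multiple-delay scheme with real weights and a common phase. Part (b) with $N=2$ covers the FP with a detuned bandpass filter studied by Dahms et al. (2008). All these schemes thus have a finite latency barrier, which Theorem 2 removes.

## 2. Latency

The latency fixes certain averages of $\log|U|$, independently of the controller.

**Lemma 1.** *Let $w$ be entire, real on the imaginary axis, and $O\big(e^{\delta|\operatorname{Re}s|}/(1+|s|)\big)$. For every stabilizing feedback of latency $\delta$,*

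$$\frac1{2\pi}\int_{\mathbb R} w(i\nu)\log\left|\frac{U_0(i\nu)}{U(i\nu)}\right|d\nu=\sum_{j=1}^2\operatorname{Re}\int_0^{\operatorname{Re}\lambda_j}w(x+i\operatorname{Im}\lambda_j)\,dx. \tag{8}$$

*Proof.* We follow the argument of Littlewood's lemma. The function $S=U_0/U$ is analytic in the closed right half-plane, and its only zeros are $\lambda_1,\lambda_2$. By Eq. (6), $\log S=O(e^{-\delta\operatorname{Re}s}/|s|)$ for large $|s|$.

Cut the half-plane along the horizontal segments joining each $\lambda_j$ to the imaginary axis, and apply Cauchy's theorem to $w\log S$. The integrand is $O(|s|^{-2})$ on large semicircles, so these contribute nothing in the limit. Across each cut $\log S$ jumps by $2\pi i$, which produces the corresponding integral on the right. Taking real parts gives Eq. (8). ∎

*Proof of Theorem 1.* Let $d=\delta-1/\gamma\ge1/\gamma$. For a real phase $\theta$, choose

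$$w(s)=V(s-i\omega_r)\big\{1+\cosh[d(s-i\omega_r)+i\theta]\big\}, \tag{9}$$

where

$$V(s)=\int_{-1/\gamma}^{1/\gamma}(1-\gamma|t|)e^{st}dt=\frac{2\gamma\,[\cosh(s/\gamma)-1]}{s^2}.$$

Lemma 1 applies. On the imaginary axis, $0\le w\le\min\{2/\gamma,\,C/(1+\nu^2)\}$. Fourier inversion and $d\ge1/\gamma$ show that $w(i\nu)/2\pi$ is a probability density.

Integration by parts turns the right side of Eq. (8) into

$$\frac1{2d}\operatorname{Re}\Big[e^{i\theta}\sum_jV(\lambda_j-i\omega_r)\,e^{d(\lambda_j-i\omega_r)}\Big]+O(e^{\lambda d}/d^2). \tag{10}$$

The sum has modulus at least $ce^{\lambda d}$. For a node, both terms are positive. For a focus, $|V(\lambda-2i\omega_r)|<V(\lambda)$, because $V$ is the transform of a nonnegative function. For large $\delta$ we can therefore choose $\theta$ to make (10) either $\le-cL$ or $\ge cL$.

Take the first choice. Since $|U_0(i\nu)|\ge c(1+\nu^2)$, Eq. (6) gives

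$$|U/U_0|\le(1+C/|\nu|)\,(1+|F(i\nu)|)\,(1+|F(-i\nu)|).$$

Inserting this into Eq. (8), we obtain for large $\delta$

$$\int_{\mathbb R}\frac{\log(1+|F(i\nu)|)}{1+\nu^2}\,d\nu\ge cL. \tag{11}$$

This proves the bound on $M$.

Now take the second choice, and let $u_0=\min_\nu(1+|\nu|)|U(i\nu)|$. Then $\log|U_0/U|\le\log[(1+|\nu|)|U_0|]-\log u_0$. Equation (8) gives $cL\le C-\log u_0$, which is the second bound. ∎

The second bound has a direct physical meaning. In the linearized equations, a signal injected at detuning $\nu$ produces a sideband at $-\nu$ with gain $|a|/|\chi(i\nu)|$. Every stabilizing feedback thus makes this gain doubly exponential in $\delta$ at some frequency.

For a focus the estimate can be made explicit. Put $\theta=\pi$, $\xi=\gamma\delta-1\ge1$ and $\eta=(1+\cosh1)\gamma^2/(2\omega_r^2)$. For $0\le x\le\gamma$ we have $V(x)\ge1/\gamma$ and $|V(x-2i\omega_r)|\le\eta/\gamma$. The right side of Eq. (8) is therefore at most $1+\eta-(1-\eta)\sinh(\xi)/\xi$.

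Next, $|U_0(i\nu)|\ge2\gamma\max(|\nu|,\omega_r)$ and $A_0=U_0-\bar a$. Equation (6) then gives $|U/U_0|\le1+B/|\nu|$, with

$$B=\Big(\frac1{2\gamma}+\frac1{\omega_r}\Big)M^2+\Big(2+\frac{|a|}{\gamma\omega_r}\Big)M.$$

The density $w/2\pi$ is at most $1/(\pi\gamma)$. Hence the mean of $\log(1+B/|\nu|)$ is at most its average over $|\nu|\le\pi\gamma/2$, which is at most $1+\log(1+2B/\pi\gamma)$. Stabilization therefore requires

$$\log\Big(1+\frac{2B}{\pi\gamma}\Big)\ge(1-\eta)\frac{\sinh\xi}{\xi}-2-\eta. \tag{12}$$

The laser of Hövel et al. (2009) has $\gamma=0.01$, $\omega=0.12$ and $\alpha=5$, so $\eta<0.009$ and $B\le59M^2+33M$. Equation (12) then requires $M>9$ at $\delta=600$, and $M>10^{14}$ at $\delta=800$.

## 3. Control

We now prove Theorem 2, first for large $\delta$. With $A=A_0+(s-2\gamma)F$, Eq. (5) is equivalent to

$$AA^*=W:=|a|^2+qU. \tag{13}$$

Without feedback this reads $A_0A_0^*=W_0:=|a|^2+qU_0$. We prescribe a zero-free $U$ and factorize $W$ by solving a scalar Riemann-Hilbert problem on the real axis. The factor $A$ must respect the latency and satisfy $A(0)=A(2\gamma)=a$.

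Since $\alpha\ne0$, the roots $a_1,a_2$ of $A_0$ are not real. Their sum is $2\gamma$, so we may label them with $\operatorname{Re}a_2\le\gamma\le\lambda$. The substitution $(\alpha,F)\to(-\alpha,F^*)$ preserves $\chi$, so we may also assume $\operatorname{Im}a_2<0<\operatorname{Im}a_1$.

**Step 1: zero-free factors.** Let $\operatorname{Ein}\zeta=\int_0^1(1-e^{-\zeta t})\,dt/t$, let $C_E$ be Euler's constant, and put

$$P(\zeta)=\exp(\operatorname{Ein}\zeta-C_E),\qquad p_z(s)=\delta^{-1}P(\delta(s-z)).$$

The function $p_z$ is entire and zero-free, and $p_z^*=p_{\bar z}$. We use the standard identities for the exponential integral,

$$\operatorname{Ein}\zeta=E_1(\zeta)+\log\zeta+C_E,\qquad E_1(\zeta)=e^{-\zeta}\int_0^\infty\frac{e^{-t}\,dt}{\zeta+t}.$$

Off the ray $z+(-\infty,0]$ they give

$$p_z(s)=(s-z)e^{\varepsilon_z(s)},\qquad \varepsilon_z(s)=\frac{e^{\delta(z-s)}}{\delta}\int_0^\infty\frac{e^{-t}\,dt}{s-z+t/\delta}. \tag{14}$$

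Let $z,z'\in\{\lambda_1,\lambda_2,a_2,\bar a_2,-1\}$ and $\operatorname{Re}s\ge0$. Then

$$\left|\log\frac{p_z(s)}{p_{z'}(s)}\right|=\left|\int_0^\delta\frac{e^{z't}-e^{zt}}{t}\,e^{-st}dt\right|\le CL. \tag{15}$$

Moreover, for a sufficiently large $\rho$ independent of $\delta$,

$$|\varepsilon_z(s)|\le2Le^{-\delta\operatorname{Re}s}/|s|\qquad(|s|\ge\rho). \tag{16}$$

**Step 2: the prescribed characteristic function.** Define

$$U=p_{\lambda_1}p_{\lambda_2}\exp[-e^{-\delta s}r(s)],\qquad r(s)=\frac{e^{\lambda_1\delta}+e^{\lambda_2\delta}}{\delta(s+2)}+\frac{C_0L}{(s+2)^2}. \tag{17}$$

This function is analytic and zero-free for $\operatorname{Re}s>-2$, and $U^*=U$. Let $W$ be given by Eq. (13).

**Lemma 2.** *For a suitable $C_0$, all large $\delta$ and all real $x\ge-1$,*

$$|U(x)-U_0(x)|\le CLe^{-\delta x},\qquad W(x)\ge cW_0(x).$$

*Proof.* Put $\sigma=Le^{-\delta x}$. Consider first $x\ge-1$ for a focus, or $x\ge\lambda+1$ for a node. There $|x-\lambda_j+t/\delta|\ge c(x+2)$ for all $t\geq0$. Equation (14) then gives, for some $C_0$,

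$$\left|\varepsilon_{\lambda_1}(x)+\varepsilon_{\lambda_2}(x)-e^{-\delta x}\frac{e^{\lambda_1\delta}+e^{\lambda_2\delta}}{\delta(x+2)}\right|\le\frac{C_0\sigma}{(x+2)^2}.$$

With this $C_0$ in Eq. (17), we have $U=U_0e^G$ and $-2C_0\sigma(x+2)^{-2}\le G\le0$. Hence $0<U\le U_0$ and $U_0-U\le C\sigma$.

For a node it remains to treat $-1\le x\le\lambda+1$, where $0\le e^{-\delta x}r(x)\le C\sigma$. The function $P$ is positive and increasing on $\mathbb R$, and $|P(\zeta)-\zeta|\le Ce^{-\zeta}$ for $\zeta\ge0$.

- If $x\ge\lambda$, then $\sigma\le1$ and $p_{\lambda_j}(x)=x-\lambda_j+O(\sigma)$. Thus $U=U_0+O(\sigma)$.
- If $x\le\lambda$, then $0<U\le C/\delta$ and $|U_0|\le C(\lambda-x)$. Also $\sigma\ge\lambda-x+1/\delta$, so again $|U-U_0|\le C\sigma$.

For the second inequality, note that $W_0=|A_0(x)|^2\asymp(x+2)^4$, since $\operatorname{Im}A_0(x)=\operatorname{Im}a\ne0$. For $x\ge\lambda$ we have $|W-W_0|\le C|q|/\delta\le W_0/2$. For $x\le\lambda$, the value $W$ lies between $|a|^2$ and $W_0$ in the focus case, and equals $|a|^2+O(1/\delta)$ in the node case. ∎

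**Step 3: factorization.** We first factorize $W_0$ so that one factor has all its zeros in the upper half-plane. For real $x$ put $\vartheta(x)=2\operatorname{Im}\varepsilon_{a_2}(x)$. By Eq. (14), $e^{\delta x}|\vartheta(x)|\le CL$.

Let $\ell$ be the real affine function that equals $e^{\delta x}(x+2)^2\vartheta(x)$ at $x=0$ and $x=2\gamma$. Its coefficients are $O(L)$. Define

$$Z=(s-a_1)(s-\bar a_2)\,\frac{p_{a_2}}{p_{\bar a_2}}\,\exp\Big[-ie^{-\delta s}\frac{\ell(s)}{(s+2)^2}\Big]. \tag{18}$$

Then $ZZ^*=W_0$, and $Z^*$ has no zero with $\operatorname{Im}s\ge0$. Off the two rays, the factors before the exponential equal $A_0\exp(\varepsilon_{a_2}-\varepsilon_{\bar a_2})$. The choice of $\ell$ therefore gives $Z(0)=Z(2\gamma)=a$.

For $x\ge-1$, and for $\operatorname{Re}s>-1$ with $\operatorname{Im}s\ne0$, set

$$\psi(x)=e^{\delta x}\frac{(x+2)^2}{q(x)}\log\frac{W(x)}{W_0(x)},\qquad h(s)=\frac{e^{-\delta s}q(s)}{2\pi i\,(s+2)^2}\int_{-1}^\infty\frac{\psi(x)}{x-s}\,dx. \tag{19}$$

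Since $W-W_0=q(U-U_0)$, the function $\psi$ is real-analytic, including at the zeros of $q$. Lemma 2 gives

$$|\psi(x)|\le CL\,(x+2)^{-2}. \tag{20}$$

We have $h^*=-h$. By the Plemelj formula, the limits of $h$ from above and below the real axis satisfy $h_+-h_-=\log(W/W_0)$. Define

$$A=\begin{cases}We^{-h}/Z^*,&\operatorname{Im}s>0,\\ Ze^{-h},&\operatorname{Im}s<0.\end{cases} \tag{21}$$

The two boundary values agree, so $A$ is analytic for $\operatorname{Re}s>-1$. In the upper half-plane $A^*=Z^*e^{h}$, whence $AA^*=W$. At $s=0$ and $s=2\gamma$ we have $h_\pm=0$, so $A=a=A_0$ there.

Consequently $F=(A-A_0)/(s-2\gamma)$ is analytic for $\operatorname{Re}s>-1$ and vanishes at $0$. By Eq. (13), its characteristic function is $sU$.

**Step 4: strength and latency.** Since $|x-i\nu|\ge|\nu|$, Eqs. (19) and (20) give

$$|h(i\nu)|\le CL/(1+|\nu|). \tag{22}$$

For $|\nu|\le\rho$, use Eq. (15), comparing $p_{\lambda_j}$ with $p_{-1}=(s+1)e^{O(1)}$. It gives $|W|,|Z|\le e^{CL}$, and also $|Z^*|\ge e^{-CL}$ if $\nu\ge0$. Hence $|F(i\nu)|\le e^{CL}$ in this range.

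For $|s|\ge\rho$ and $\operatorname{Re}s\ge0$, Eqs. (16)–(18) and the inequality $|e^u-1|\le|u|e^{|u|}$ give

$$|Z/A_0-1|+|W/W_0-1|\le e^{CL}e^{-\delta\operatorname{Re}s}/|s|. \tag{23}$$

The ratio $A/A_0$ equals $(Z/A_0)e^{-h}$, multiplied by $W/W_0$ in the upper half-plane. Equations (22) and (23) therefore give $|F(i\nu)|\le e^{CL}$ for $|\nu|\ge\rho$ as well.

It remains to pass from the axis to the half-plane. In this paragraph the implied constants may depend on $\delta$. By Eq. (23), $\psi$ extends to a bounded analytic function on some right half-plane. It is therefore bounded and Lipschitz on $[-1,\infty)$, as well as integrable. Splitting the integral in Eq. (19) at $|x-\operatorname{Re}s|=1$ shows that it is bounded for $\operatorname{Re}s\ge0$. Thus $h=O(e^{-\delta\operatorname{Re}s})$ and $e^{\delta s}F=O(1+|s|)$.

The Phragmén-Lindelöf principle now yields

$$|e^{\delta s}F(s)|\le e^{CL}=:M_0\qquad(\operatorname{Re}s\ge0). \tag{24}$$

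**Step 5: finitely many delays.** Let $\tilde F=e^{\delta s}F$. For $\tau>0$, the function $\tilde F((1-z)/\tau)$ is analytic in $|z|<1+\tau$. It is bounded by $M_0$ on $|z|\le1$ and vanishes at $z=1$. Hence

$$\tilde F\Big(\frac{1-z}{\tau}\Big)=(1-z)\sum_{m\ge0}\kappa_mz^m,$$

and the series converges uniformly on $|z|\le1$. Truncating at a large index $m_0$ and putting $z=e^{-s\tau}$ gives a feedback (4) of strength at most $2M_0$. Call its transfer function $F_\tau$.

By Eq. (6), no feedback of strength at most $2M_0$ has a characteristic root in $\operatorname{Re}s\ge0$ outside a fixed half-disc. On that half-disc, $F_\tau/s$ is uniformly as close to $F/s$ as we wish if $\tau$ is small and then $m_0$ is large. Since $\chi/s$ is a polynomial in $s$, $F/s$ and $F^*/s$, the new $\chi/s$ is uniformly close to the zero-free function (17). So $F_\tau$ stabilizes.

For $\delta<\delta_0$, take the $F$ constructed for $\delta_0$. The function $e^{\delta s}F$ is still bounded, and Step 5 applies unchanged. This proves Theorem 2. ∎

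## 4. Resonators

*Proof of Theorem 3(a).* For $F=e^{-i\varphi}f$ with $f^*=f$, put

$$b=\operatorname{Re}(ae^{i\varphi}),\qquad y=(s-2\gamma)f+q\cos\varphi+b.$$

Completing the square in Eq. (6) gives

$$y^2-D=qU,\qquad D=-q^2\sin^2\varphi+(2b\cos\varphi-\omega^2)\,q+b^2. \tag{25}$$

If $\sin\varphi=0$, then $D=\omega^4/4$. Otherwise $D$ is a quadratic in $q$ with real roots. Now $q$ is real only when $s$ is real or $\operatorname{Re}s=\gamma$. In both cases, therefore, $D$ has no zero in the quadrant

$$Q=\{\operatorname{Re}s>\gamma,\ \operatorname{Im}s>0\}.$$

Suppose such feedbacks stabilize for latencies $\delta_m\to\infty$. We may assume that their phases converge, so that $D_m\to D_\infty\not\equiv0$. Constants in this proof may depend on the sequence, but not on $m$.

*Local boundedness.* Let $\Omega$ be the open right half-plane with $2\gamma$ and the zeros of $D_\infty$ removed. Locally in $\Omega$, and for large $m$, the functions $y_m/\sqrt{D_m}$ omit $\pm1$. By Montel's theorem, a subsequence of $y_m$ converges locally uniformly in $\Omega$ to an analytic function or to $\infty$.

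The second case is impossible. By Rouché's theorem, $y_m^2$ and $qU_m$ would have equally many zeros in a small disc about $2\gamma$, but the first number is even and the second is one. Thus $U_m$ is locally bounded in $\Omega$. By the maximum principle, it is locally bounded in the whole open half-plane.

*Growth along a line.* We use Schottky's theorem in the form of Ahlfors (1938). If $g$ is analytic in the unit disc and omits $\pm1$, then $\log^+|g(\zeta)|\le C/(1-|\zeta|)$, where $C$ depends only on a bound for $|g(0)|$. Apply this to $y_m/\sqrt{D_m}$ on $Q$, with

$$\zeta=\frac{(s-\gamma)^2-i}{(s-\gamma)^2+i}.$$

Let $x_0=2\gamma+1$. At $s=x_0+i\nu$ with $\nu\ge1$ we have $(1-|\zeta|)^{-1}\le C\nu^3$.

Put $J_m=\log(U_m/U_0)$ on $\operatorname{Re}s\ge x_0$, with the branch that vanishes at infinity. Equation (25), the symmetry $U_m^*=U_m$ and local boundedness give

$$\operatorname{Re}J_m(x_0+i\nu)\le C(1+|\nu|)^3\qquad(\nu\in\mathbb R). \tag{26}$$

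*Use of the latency.* For each $m$, Eq. (6) gives $J_m=O(e^{-\delta_m\operatorname{Re}s}/|s|)$. By the Paley-Wiener theorem,

$$J_m(s)=\int_{\delta_m}^\infty j_m(t)\,e^{-(s-x_0)t}dt,\qquad j_m\in L^2 .$$

Let $v(\nu)=\operatorname{sinc}^6(\nu/6)+\operatorname{sinc}^6(\nu/6+\pi/2)$, where $\operatorname{sinc}u=\sin u/u$. Then $v\asymp(1+|\nu|)^{-6}$, and the Fourier transform of $v$ is supported in $[-1,1]$. For $\delta_m>1$ it follows that $\int v\operatorname{Re}J_m(x_0+i\nu)\,d\nu=0$. Together with Eq. (26), this gives

$$\int v\,|\operatorname{Re}J_m|\,d\nu=2\int v\,(\operatorname{Re}J_m)^+\,d\nu\le C. \tag{27}$$

Fix $s$ with $\operatorname{Re}s>x_0$. Take a smooth function $u$ that equals $0$ for $t\le-1$ and $1$ for $t\ge0$. Plancherel's theorem gives

$$J_m(s)=\frac1\pi\int\operatorname{Re}J_m(x_0+i\nu)\,v_m(\nu)\,d\nu,\qquad v_m(\nu)=\int u(t-\delta_m)\,e^{-(s-x_0)t+i\nu t}dt.$$

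The modulus $|v_m|$ is $e^{-\delta_m(\operatorname{Re}s-x_0)}$ times a fixed rapidly decreasing function. By Eq. (27), $J_m(s)\to0$.

Vitali's theorem now gives $U_m\to U_0$ locally uniformly in the right half-plane. By Hurwitz's theorem, $U_m$ has a zero near $\lambda_1$ for large $m$. This contradicts stabilization. ∎

*Proof of Theorem 3(b).* Each $\log f_j$ has imaginary part bounded by $\pi/2$. Two standard bounds on harmonic conjugates then apply to $\log|f_j(s)/f_j(1)|$:

- It is bounded in modulus by $C$ on the circle $|s-2\gamma|=\gamma$.
- Its boundary values have $L^2$ norm at most $\pi/2$ with respect to $d\nu/[\pi(1+\nu^2)]$.

Put $f=e^{s\delta}F$. The second bound and Eq. (11) give $\log^+|f(1)|\ge cL-CN$ for large $\delta$. If $N<c_3L$ with $c_3$ small enough, the first bound gives, on the circle,

$$\log|F|,\ \log|F^*|\ \ge\ cL-3\gamma\delta .$$

For large $\delta$, the term $(s-2\gamma)FF^*$ then dominates the rest of Eq. (6) on the circle. It vanishes at the center, so by Rouché's theorem $\chi$ has a zero inside. This contradicts stabilization. ∎

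In summary, a finite passive network stabilizes the cw state of the modified Lang-Kobayashi laser at every latency and growth rate, provided $\alpha\neq0$. Equation (7) gives the largest tolerable latency for a given strength, up to an additive constant. At long latency the network must respond asymmetrically about the lasing frequency, which excludes the resonant FP scheme.

We have not determined the constant factor in $\log M_*$ or the value of $\delta_1$, and the stability obtained is local. The required strengths soon exceed the range in which rate equations describe a real device. For experiments, the useful consequence is therefore the explicit bound (12), which no design of the optical filter can evade.
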